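\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
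\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Lip}{Lip}

\title{The sharp scaling for entropic regularisation\\ of degenerate non-gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adams, Duong and dos Reis introduced an entropy regularised variational scheme for non-linear
drift-diffusion equations with a non-gradient drift and a possibly singular diffusion matrix $A$.
Their convergence theorem ties the regularisation $\eps$ to the time-step $h$ by
$\eps|\log\eps|\le Ch^2$. We identify the limit whenever $\eps/4h\to\lambda\in[0,\infty)$: it solves
the equation with the additional term $\lambda\dv(A\nabla\rho)$. The scheme is therefore consistent
for $\eps=o(h)$, and this cannot be relaxed to $O(h)$. For smooth energies the whole sequence converges
in $L^1$, uniformly in time, with no assumption of ellipticity, hypoellipticity or displacement
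convexity. We give an admissible cost for every $A\ge0$ and every Lipschitz drift, and we treat the
non-linear Kramers and Kolmogorov equations. A counterexample shows that, for singular $A$, the
original hypotheses on the cost do not suffice for convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Jordan, Kinderlehrer and Otto \cite{JKO}, many dissipative equations have been solved
by repeatedly minimising the sum of a free energy and a transport cost. Adding $\eps$ times the entropy
of the transport plan to the cost makes each step accessible to matrix scaling algorithms \cite{Pey}.
These algorithms deteriorate as $\eps\to0$, so one would like to know how large $\eps$ may be taken
relative to the time-step $h$. For Wasserstein gradient flows, Carlier, Duval, Peyr\'e and Schmitzer
\cite{CDPS} proved convergence when $\eps|\log\eps|\le Ch^2$.

\medskip
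\textbf{Non-gradient systems and their regularised scheme.}
We study, on $\R^d$, the equation
\begin{equation}\label{eq:pde}
\partial_t\rho=\dv(b\rho)+\dv\big[A\big(\nabla p(\rho)+\rho\nabla f\big)\big],\qquad \rho(0)=\rho_0 .
\end{equation}
The field $b$ need not be a gradient, the constant matrix $A\ge 0$ may be singular, and
$p(s)=su'(s)-u(s)$ is the pressure of the free energy
\[
\cF(\rho)=\int f\rho+U(\rho),\qquad U(\rho)=\int u(\rho).
\]
The Kramers equation is the main example. Building on unregularised schemes for linear kinetic equations
\cite{Hua,DPZ,DT}, Adams, Duong and dos Reis \cite{ADR} proposed to set $\rho^0=\rho_0$ and
\begin{equation}\label{eq:scheme}
\rho^{n}=\operatorname*{argmin}_{\rho}\Big\{\frac1{2h}\mathcal W_{c_h,\eps}(\rho^{n-1},\rho)+\cF(\rho)\Big\},
\qquad
\mathcal W_{c_h,\eps}(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\Big\{\int c_h\,d\gamma+\eps H(\gamma)\Big\},
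\end{equation}
where $H(\gamma)=\int\gamma\log\gamma$ and the cost $c_h$ encodes $A$ and $b$. Their main result
\cite[Theorem 2.13]{ADR} asserts that, if $\eps|\log\eps|\le Ch^2$, a subsequence of the interpolations
converges in $L^1((0,T)\times\R^d)$ to a weak solution of \eqref{eq:pde}.

\medskip
\textbf{The sharp scaling.}
We assume only that $\eps/4h\to\lambda\in[0,\infty)$. Write $V=b+A\nabla f$,
$p_\lambda(s)=p(s)+\lambda s$ and $\Delta_A=\dv(A\nabla\,\cdot\,)$. The limit equation turns out to be
\begin{equation}\label{eq:pdel}
\partial_t\rho=\sL^*_\lambda\rho:=\dv(V\rho)+\Delta_Ap_\lambda(\rho),\qquad \rho(0)=\rho_0 .
\end{equation}
Our results are the following.
\begin{enumerate}
\item[(i)] \emph{Arbitrary $A\ge0$.} If $u\in C^4((0,\infty))$ and $\nabla f$ is Lipschitz, the whole
sequence converges in $L^1(\R^d)$, uniformly in time, to a solution of \eqref{eq:pdel} which does not
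depend on the cost (Theorem \ref{thm:main}). The condition $\eps=o(h)$ is sharp (Corollary \ref{cor:sharp}).
\item[(ii)] \emph{Invertible $A$.} Subsequential convergence to a solution of \eqref{eq:pdel} holds without
this extra smoothness. It holds for all the energies of \cite{ADR}, and for all the costs of \cite{ADR}
whose auxiliary change of variables obeys a Lipschitz bound (Theorem \ref{thm:ell}).
\item[(iii)] \emph{Concrete costs.} Theorem \ref{thm:main} covers the four costs treated in \cite{ADR}, and
an explicit cost which works for every pair $(A,b)$ (Section \ref{sec:ex}).
\item[(iv)] \emph{A counterexample.} For singular $A$, the conclusion of \cite[Theorem 2.13]{ADR} can fail
under the hypotheses made there (Proposition \ref{prop:counter}). This is why our assumption on the cost
is a different one.
\end{enumerate}

\textbf{Comparison with the existing literature.}
The closest result on the scaling is due to Baradat, Hraivoronska and Santambrogio \cite{BHS}, who proved
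that taking $\eps$ proportional to $h$ adds linear diffusion. They treat gradient flows on the torus
($A=I$, $b=0$) with the Schr\"odinger cost, and obtain convergence along subsequences. Baradat and Cherf
\cite{BC} give a Wasserstein rate as $h$ and $\eps/h$ tend to zero, for gradient flows of energies that are
semiconvex along generalised geodesics. Neither paper allows a singular $A$ or a non-gradient drift. The
splitting scheme of \cite{ADR2} allows both, for linear diffusion and a divergence-free drift.

The closest result for degenerate non-linear diffusion is due to Brigati, Carlier, Dolbeault and Quattrocchi
\cite{BCDQ}. They prove strong subsequential convergence of the unregularised scheme for the kinetic
equation with free transport, $f=|v|^2/2$ and $p(s)=s^m$. Their compactness in the position variable comes
from $L^1$-contraction and invariance under translations, an invariance which an external force destroys.
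Already for $\eps=0$, Theorem \ref{thm:main} extends their convergence statement to general drifts and
pressures, to the whole sequence, and to uniformity in time.

Our proof of Theorem \ref{thm:main} uses no gradient estimate for the scheme. Its new ingredient is
Lemma \ref{lem:key}, which compares one non-linear step with a linear Gaussian step built from a smooth
profile, uniformly in $\eps/h$. The other ideas are borrowed. The $L^1$-contraction of JKO steps is due to
Jacobs, Kim and Tong \cite{JKT}, and comparison principles for entropic steps to L\'eger and Sylvestre
\cite{LS}. Writing the regularised cost as a relative entropy is classical \cite{Leo}, and we exploit it
through the inequalities of Bolley and Villani \cite{BV}. Testing against smooth profiles is in the spirit of
B\'enilan's integral solutions \cite{Ben}. The final comparison with viscous solutions uses the doubling of
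variables of Kruzhkov and Kuznetsov \cite{Kru,Kuz}.

\medskip
\textbf{Outlook for future work.}
We prove no rate of convergence, and we do not treat the interaction energies allowed in \cite{BHS,BC}. For
singular $A$, we leave open the case of the merely Lipschitz potentials and $C^2$ internal energies
considered in \cite{ADR}.

\medskip
\textbf{Organisation of the paper.}
The theorems are stated in Section \ref{sec:main}, the examples in Section \ref{sec:ex} and the
counterexample in Section \ref{sec:counter}. Section \ref{sec:wp} studies a single step of the scheme, and
Section \ref{sec:proof} proves the theorems. Two auxiliary lemmas and the proofs for Sections \ref{sec:ex}
and \ref{sec:counter} are in the appendices.

\section{Main Results}\label{sec:main}

\subsection{Notation}

We fix $T>0$. Constants $C$ do not depend on $h$, $\eps$ or the index $n$ of the step, whereas $C(h)$ may
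depend on $h$. The time-step is always taken small enough. We write $\jx=(1+|x|^2)^{1/2}$ and
$M(\mu)=\int\jx^2\mu$, and $s_\pm$ for positive and negative parts. Measures are identified with their
densities, and $U=H=+\infty$ on measures without one. For $\eps=0$ the entropy term in \eqref{eq:scheme} is
omitted. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$. It is convenient to allow masses below
one, and we run the scheme on
\[
\cX=\Big\{\mu\in L^1(\R^d):\ \mu\ge0,\ 0<\int\mu\le1,\ M(\mu)<\infty,\ U(\mu)<\infty\Big\}.
\]
For a Markov kernel $P_x(dy)=P(x,y)\,dy$ we put $\mu P(y)=\int\mu(x)P(x,y)\,dx$ and
$P\varphi(x)=\int\varphi\,dP_x$. The Gaussian law with mean $m$ and covariance $\Sigma$ is $\cN(m,\Sigma)$.
Finally $\chi_R=\chi_1(\cdot/R)$, where $\chi_1$ is smooth and $\one_{B_1}\le\chi_1\le\one_{B_2}$.

\subsection{The abstract framework and the main results}

Assumptions \ref{ass:F}, \ref{ass:Ab} and \ref{ass:scale} are in force throughout.

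\begin{assumption}[Free energy]\label{ass:F}
The potential $f\ge0$ is locally Lipschitz, with $|\nabla f|\le C\jx$ a.e. The function
$u\in C([0,\infty))\cap C^2((0,\infty))$ satisfies $u(0)=0$, $u''>0$ and
\[
\liminf_{s\to\infty}\frac{u(s)}{s\log s}>0,\qquad p(s)\le C\big(s+u_+(s)\big).
\]
\end{assumption}

This covers $s\log s$ and $s^m/(m-1)$ for every real $m>1$. It is implied by \cite[Assumption 2.1]{ADR},
where $f$ is Lipschitz, $p\le Cs^m$ and $p'\ge s^{m-1}/C$ for an integer $m\ge1$. To see this, integrate
$(u/s)'=p/s^2$.

\begin{assumption}[Drift and diffusion]\label{ass:Ab}
The matrix $A$ is symmetric positive semi-definite, and $b$ is Lipschitz.
\end{assumption}

\begin{assumption}[Cost]\label{ass:c}
There are symmetric positive definite matrices $A_h$ and vector fields $b_h$ with $\Lip(b_h)\le C$ such
that, as $h\to0$,
\begin{equation}\label{eq:cons}
A_h\to A,\qquad b_h\to b\ \text{locally uniformly},\qquad \dv b_h\to\dv b\ \text{in }L^1_\loc .
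\end{equation}
Set $X_h=\id-hb_h$ and $q_h(x,y)=|A_h^{-1/2}(y-X_hx)|^2$. The cost $c_h$ is continuous and satisfies
\begin{gather}
|c_h-q_h|\le\big(\theta_hq_h+h^2\omega_h(x)\big)(1+q_h),\label{eq:c1}\\
C^{-1}q_h-Ch^2\jx^2\le c_h\le C(h)\big(\jx^2+|y|^2\big),\label{eq:c2}
\end{gather}
where $0\le\theta_h=o(\sqrt h)$, $0\le\omega_h\le C\jx^2$, and $\omega_h\to0$ locally uniformly. It is enough
that this holds after subtracting from $c_h$ a continuous function of $x$ of at most quadratic growth, since
that does not change the scheme.
\end{assumption}

No differentiability of $c_h$ is required, and the eigenvalues of $A_h$ may vanish at any speed.

\begin{assumption}[Scaling]\label{ass:scale}
The sequences $h_k>0$, $\eps_k\ge0$ and $N_k\in\mathbb N$ satisfy
\[
N_kh_k=T,\qquad h_k\to0,\qquad \frac{\eps_k}{4h_k}\to\lambda\in[0,\infty).
\]
\end{assumption}

Given the iterates \eqref{eq:scheme} with parameters $(h_k,\eps_k)$, we set $\rho_k(0)=\rho_0$ and
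$\rho_k(t)=\rho^n$ for $t\in((n-1)h_k,nh_k]$.

\begin{defn}[Weak solutions]
A non-negative $\rho\in L^\infty(0,T;L^1(\R^d))$ with $p(\rho)\in L^1((0,T)\times\R^d)$ is a weak solution
of \eqref{eq:pdel} if, for all $\varphi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int\Big(\rho\,\partial_t\varphi-\rho V\cdot\nabla\varphi+p_\lambda(\rho)\Delta_A\varphi\Big)
+\int\rho_0\,\varphi(0)=0 .
\end{equation}
Equation \eqref{eq:pde} is the case $\lambda=0$.
\end{defn}

\begin{theorem}[Convergence up to the critical scaling]\label{thm:main}
Let Assumption \ref{ass:c} hold, let $u\in C^4((0,\infty))$, and let $\nabla f$ be Lipschitz. For every
$\rho_0\in\cX$ there is a weak solution $\rho\in C([0,T];L^1(\R^d))$ of \eqref{eq:pdel} such that
\[
\lim_{k\to\infty}\ \sup_{0\le t\le T}\|\rho_k(t)-\rho(t)\|_{L^1(\R^d)}=0 .
\]
This solution is determined by $\rho_0$, $A$, $V$ and $p_\lambda$ alone. The solutions with data $\rho_0$ and
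$\tilde\rho_0$ satisfy $\int(\rho(t)-\tilde\rho(t))_+\le\int(\rho_0-\tilde\rho_0)_+$.
\end{theorem}

For smooth compactly supported data, the proof identifies $\rho$ as the vanishing viscosity limit.

\begin{corollary}[Sharpness]\label{cor:sharp}
Under the hypotheses of Theorem \ref{thm:main}, let $A\ne0$. The limit is a weak solution of \eqref{eq:pde}
if and only if $\eps_k/h_k\to0$.
\end{corollary}

\begin{proof}
If $\lambda>0$ and $\rho$ solves both \eqref{eq:pde} and \eqref{eq:pdel}, then $\Delta_A\rho(t)=0$ for all
$t$. The Fourier transform of $\rho(t)$ is continuous and vanishes off $\ker A$. Hence $\rho(t)=0$, which
is false at $t=0$.
\end{proof}

\begin{rem}
As noted for gradient flows in \cite{BHS}, the extra diffusion can be put to use. For the linear equation,
$p(s)=s$, fix $\lambda\in(0,1)$ and run the scheme with $\eps=4\lambda h$ and $u(s)=(1-\lambda)s\log s$. By
Theorem \ref{thm:main} it converges to a solution of the original equation.
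\end{rem}

For the second theorem we recall the hypotheses on the cost in \cite[Assumptions 2.5 and 2.8]{ADR}. The cost
is continuous, it is differentiable in $y$, and there are matrices $B_h=O(h)$, maps $\cT_h\in C^1$ and
$\beta>0$ such that
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\big|(A+B_h)^T\nabla_yc_h-2(y-x+hb(y))\big|\le Ch^2(\jx^2+|y|^2),\qquad
|\nabla_yc_h|\le C(h)(\jx^2+|y|^2),\\
|x-y|^2\le C\big(c_h+h^2(|x|^2+|y|^2)\big),\qquad 0\le c_h\le C(h)(|x|^2+|y|^2),\\
c_h(x,\cT_hx+\sigma z)\le C\big(\sigma h^{-\beta}\langle z\rangle^2+h^2\jx^2\big)\qquad(0<\sigma\le1).
\end{gathered}
\end{equation}

\begin{rem}
In transcribing \eqref{eq:H} we have matched the sign of $b$ to \eqref{eq:pde}. In \cite{ADR} the first
condition is tested against an arbitrary vector and has a further remainder $O(1)c_h$. That remainder
disappears on dividing by the length of the vector and letting it grow. The last condition is stated there
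for all $\sigma>0$, but it is used only for small $\sigma$, and as $\sigma\to\infty$ it would contradict the
second line. The accompanying condition on $f\circ\cT_h$ follows from \eqref{eq:H} when $f$ is Lipschitz.
\end{rem}

\begin{theorem}[Invertible diffusion matrix]\label{thm:ell}
Let $A$ be invertible, and let $c_h$ satisfy \eqref{eq:H} with $\Lip(\cT_h-\id)\le Ch$. Then Assumption
\ref{ass:c} holds. Moreover, with no further condition on $u$ and $f$, for every $\rho_0\in\cX$ a subsequence
of $\rho_k$ converges in $L^1((0,T)\times\R^d)$ to a weak solution of \eqref{eq:pdel}.
\end{theorem}

The bound on $\cT_h$ holds in every example of \cite{ADR}. Some control of the Jacobian of $\cT_h$ is also
needed for the use of Jensen's inequality in \cite[Lemma 6.3]{ADR}.

\section{Concrete Problems}\label{sec:ex}

Each cost below satisfies Assumption \ref{ass:c}, so Theorem \ref{thm:main} and Corollary \ref{cor:sharp}
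apply to it. The verifications are in Appendix \ref{app:ex}.

\subsection{A cost for every drift and diffusion matrix}

The introduction of \cite{ADR} points to the lack of a general rule which produces a cost from the
equation. The following is such a rule.

\begin{prop}\label{prop:univ}
For any $A$ and $b$ as in Assumption \ref{ass:Ab}, Assumption \ref{ass:c} holds for
\[
c_h(x,y)=\big|(A+hI)^{-1/2}\big(y-x+hb(x)\big)\big|^2 .
\]
\end{prop}

For $b=0$ this is the cost of \cite[Section 3.1]{ADR}. In general it amounts to the splitting of
\cite{ADR2} with an Euler step in place of the exact flow.

\subsection{The non-linear Kramers equation}

In the variables $(x,v)$ take $b=(-v,\nabla g(x))$, $A=\operatorname{diag}(0,I)$ and $f=f(v)$. Then
\eqref{eq:pdel} reads
\[
\partial_t\rho+v\cdot\nabla_x\rho=\dv_v\big(\rho(\nabla g+\nabla f)\big)+\Delta_v\big(p(\rho)+\lambda\rho\big).
\]
Although the entropy acts on all variables, the extra diffusion appears in the velocity only.

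\begin{prop}\label{prop:kr}
If $\nabla g$ is Lipschitz, Assumption \ref{ass:c} holds for the following two costs from \cite{DPZ}:
\begin{align}
&|v'-v+h\nabla g(x)|^2+12\Big|\frac{x'-x}h-\frac{v'+v}2\Big|^2,\label{eq:k1}\\
&h\inf\Big\{\int_0^h|\ddot\xi+\nabla g(\xi)|^2dt:\ \xi\in C^2,\ (\xi,\dot\xi)(0)=(x,v),\ (\xi,\dot\xi)(h)=(x',v')\Big\}.
\label{eq:k2}
\end{align}
\end{prop}

The uniform convexity of $g$ assumed in \cite{ADR} is not needed. The usual friction potential $f=|v|^2/2$,
which is not Lipschitz, is allowed.

\subsection{Degenerate diffusions of Kolmogorov type}

For $x=(x_1,\dots,x_m)$ let $\mathsf Nx=(x_2,\dots,x_m,0)$, $b(x)=-\mathsf Nx$ and
$A=\operatorname{diag}(0,\dots,0,I)$. The extra term in \eqref{eq:pdel} is $\lambda\Delta_{x_m}\rho$.

\begin{prop}\label{prop:ko}
Assumption \ref{ass:c} holds for the cost $c_h(x,y)=h\inf\int_0^h|\xi^{(m)}|^2dt$ of \cite{DT}, where
$(\xi,\dots,\xi^{(m-1)})$ equals $x$ at time $0$ and $y$ at time $h$.
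\end{prop}

\section{An Illustrative Counterexample}\label{sec:counter}

The strong compactness in \cite{ADR} rests on a bound for the full gradient of the pressure
\cite[Lemma 6.7]{ADR}. Deriving that bound from \eqref{eq:H} requires $(A+B_h)^{-1}$ to stay bounded, which
fails when $A$ is singular. In that case the cost can create oscillations along $\ker A$.

\begin{prop}\label{prop:counter}
Let $d=2$, $A=\operatorname{diag}(0,1)$, $b=0$, $f=0$, $u(s)=s^2$ and
\[
c_h(x,y)=h^{-2}\big|y_1-x_1+h^2\sin(x_1/h)\big|^2+|y_2-x_2|^2 .
\]
This cost satisfies \eqref{eq:H} with $\cT_h=\id$, and all of Assumption \ref{ass:c} except the convergence
of $\dv b_h$. If $\rho_0\in\cX$ and $0<\eps_k\le Ch_k^2$, then no subsequence of $\rho_k$ converges, even in
the sense of distributions, to a weak solution of \eqref{eq:pde}.
\end{prop}

Thus the last condition in \eqref{eq:cons} cannot be dropped. The proof is in Appendix \ref{app:counter}.

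\section{Well Posedness of the Regularised Scheme}\label{sec:wp}

From now on we write $\tau=\eps/2h$, so that $\tau\to2\lambda$. A step of \eqref{eq:scheme} starting from
$\mu$ amounts to minimising
\[
J_\eps(\gamma)=\frac1{2h}\int c_h\,d\gamma+\tau H(\gamma)+\cF(\nu)
\]
over plans $\gamma$ with finite second moment and first marginal $\mu$, where $\nu$ denotes the second marginal.

\begin{prop}\label{prop:wp}
Let $c_h$ be continuous and satisfy \eqref{eq:c2}. Let $\eps\ge0$ and $\mu,\tilde\mu\in\cX$.
\begin{enumerate}
\item[(i)] $J_\eps$ has a minimiser. Its second marginal $\nu=:S_\eps\mu$ is unique and lies in $\cX$.
\item[(ii)] If $\eps>0$, then $\nu>0$ a.e.\ and the minimiser is $\mu(x)P(x,y)$, where for $\mu$-a.e.\ $x$
\begin{equation}\label{eq:gibbs}
P(x,y)=\frac1{Z(x)}\exp\Big(-\frac1\tau\Big[\frac{c_h(x,y)}{2h}+f(y)+u'(\nu(y))\Big]\Big).
\end{equation}
\item[(iii)] $\int(S_\eps\mu-S_\eps\tilde\mu)_+\le\int(\mu-\tilde\mu)_+$.
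\item[(iv)] For fixed $h$, $S_\eps\mu\to S_0\mu$ in $L^1$ as $\eps\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:u}, $J_\eps$ is finite at $\gamma'=\mu\otimes\cN(0,I)$. By the same lemma and
\eqref{eq:c2}, $J_\eps(\gamma)\ge M(\nu)/C(h)-C(h,\mu)$, uniformly for bounded $\tau$. Minimising sequences
therefore have bounded second moments and are tight. Every term of $J_\eps$ is narrowly lower semi-continuous
along them, so a minimiser exists. Uniqueness of $\nu$ follows because $J_\eps$ is convex and $U$ is strictly
convex.

(ii) For a minimiser $\gamma$ and $0<t<1$, convexity gives
\[
J_\eps\big((1-t)\gamma+t\gamma'\big)\le(1-t)J_\eps(\gamma)+tJ_\eps(\gamma')+\tau\,t\log t\int_{\{\gamma=0\}}\gamma' .
\]
Taking $t$ small shows that $\gamma>0$ a.e.\ on $\{\mu>0\}\times\R^d$, and so $\nu>0$ a.e. Let $\Omega_i$ be
the set where $|x|,|y|\le i$ and $\gamma(x,y),\nu(y)\in[1/i,i]$. The function
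$\Psi=c_h/2h+\tau\log\gamma+f+u'(\nu)$ is bounded on $\Omega_i$. Perturb $\gamma$ by a bounded function
$\phi$ which vanishes off $\Omega_i$ and satisfies $\int\phi(x,y)\,dy=0$. This gives $\int\Psi\phi=0$. Choosing
for $\phi$ the difference between $\Psi$ and its $y$-average over the sections of $\Omega_i$, we see that $\Psi$
depends only on $x$ in $\Omega_i$. Letting $i\to\infty$ gives \eqref{eq:gibbs}.

(iii) Let first $\eps>0$, and put $\tilde\nu=S_\eps\tilde\mu$ and $D=\{\nu>\tilde\nu\}$. For a.e.\ $x$ with
$\mu(x)\tilde\mu(x)>0$, the measure $P_x$ is proportional to $e^{-(u'(\nu)-u'(\tilde\nu))/\tau}\tilde P_x$.
The factor is at most $1$ on $D$ and at least $1$ off $D$, so $P_x(D)\le\tilde P_x(D)$. Hence
\[
\int_D(\nu-\tilde\nu)=\int\big(\mu(x)P_x(D)-\tilde\mu(x)\tilde P_x(D)\big)dx\le\int(\mu-\tilde\mu)_+ .
\]
The case $\eps=0$ then follows from (iv).

(iv) Let $\gamma_\eps$ be minimisers, with second marginals $\nu_\eps$. Convolving $\gamma_0$ in $y$ with
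$\cN(0,sI)$ gives a plan bounded by $C(s)\mu(x)$, hence of finite entropy. The convolution does not increase
$U$, and it changes the integrals of $c_h$ and $f$ by $o(1)$ as $s\to0$. Thus
$\limsup_{\eps\to0}\min J_\eps\le\min J_0$. The moment bound in (i) bounds $H(\gamma_\eps)$ from below, so
$J_0(\gamma_\eps)\to\min J_0$. Comparison with $(\gamma_\eps+\gamma_0)/2$ yields
\[
\int\Big[\frac{u(\nu_\eps)+u(\nu_0)}2-u\Big(\frac{\nu_\eps+\nu_0}2\Big)\Big]\to0 .
\]
By strict convexity, every sequence $\eps\to0$ has a subsequence along which $\nu_\eps\to\nu_0$ a.e. The
masses are equal, and Scheff\'e's lemma concludes.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

By Proposition \ref{prop:wp}(iii)--(iv), any $\eps_k=0$ can be replaced by a number in $(0,h_k^2]$ so small
that all $N_k$ iterates move by at most $1/k$ in $L^1$. We may therefore assume $0<\tau\le C$. We drop the
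index $k$ from $h,\eps,N$, and write $\gamma^n=\rho^{n-1}(x)P^n(x,y)$ for the optimal plans.

\subsection{Discrete Euler--Lagrange equations}

For Theorem \ref{thm:main}, the only optimality condition we need is \eqref{eq:gibbs}. For Theorem
\ref{thm:ell} and the counterexample we also use the usual one, compare \cite[Lemma 6.2]{ADR}.

\begin{lemma}\label{lem:EL}
If $c_h$ is differentiable in $y$ and $|\nabla_yc_h|\le C(h)(\jx^2+|y|^2)$, then for all
$\Xi\in C_c^\infty(\R^d;\R^d)$
\begin{equation}\label{eq:EL}
\frac1{2h}\int\Xi(y)\cdot\nabla_yc_h\,d\gamma^n+\int\rho^n\,\Xi\cdot\nabla f
=\int\big(p(\rho^n)+\tau\rho^n\big)\dv\Xi .
\end{equation}
\end{lemma}

\begin{proof}
Push $\gamma^n$ forward by $(x,y)\mapsto(x,y+s\Xi(y))$, and let $d_s=\det(I+sD\Xi)$. The entropy becomes
$H(\gamma^n)-\int\rho^n\log d_s$ and the internal energy becomes $\int d_s\,u(\rho^n/d_s)$. Differentiate
$J_\eps$ at $s=0$. Dominated convergence applies by Lemma \ref{lem:u}(ii) and, for $f$, by Rademacher's theorem.
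\end{proof}

\subsection{A priori estimates}\label{sec:apriori}

This subsection does not use the convergence of $\dv b_h$. For fixed $x$ we use the coordinate
$z=A_h^{-1/2}(y-X_hx)$, and we identify measures in $y$ with measures in $z$. Thus $q_h=|z|^2$ and
$|y-X_hx|\le C|z|$. Put $r_h=c_h-q_h$ and $K(P|Q)=\tau\KL(P|Q)$, where $\KL$ is the relative entropy.

Suppose that $Q=\cN(z_0,\tau hI)$ in the coordinate $z$, and let $\zeta=z-z_0$ and $K=K(P|Q)$. Lemma
\ref{lem:BV}, with the weights $|\zeta|/(2\sqrt{\tau h})$ and $|\zeta|^2/(8\tau h)$ respectively, gives
\begin{equation}\label{eq:pin}
\int|\zeta|\,d|P-Q|\le C\sqrt{hK},\qquad \int|\zeta|^2\,d|P-Q|\le Ch\big(\sqrt{\tau K}+K\big).
\end{equation}
The constants depend only on $d$. In particular they are uniform as $\tau\to0$.

\begin{lemma}[The remainder of the cost]\label{lem:r}
There is $c_0\in(0,1)$ with the following property. For every $B\ge0$ there are functions
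$0\le\tilde\omega_h\le C(B)\jx^2$, tending to zero locally uniformly, such that for small $h$, all $x$, all
$Q=\cN(z_0,\tau hI)$ with $|z_0|\le Bh$, and all probability measures $P$ with $K=K(P|Q)<\infty$,
\[
\int\frac{r_h}{2h}\,d(Q-P)\le(1-c_0)K+h\,\tilde\omega_h(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:c2} we can choose $c_0\le1/5$ with $c_h\ge5c_0q_h-C_0h^2\jx^2$. Let $D=\{|\zeta|\le1\}$. The
constants $C$ in this proof may depend on $B$.

On $D$, \eqref{eq:c1} gives $|r_h|\le C\theta_h|\zeta|^2+Ch^2(\theta_h+\omega_h)$. By \eqref{eq:pin} and
Young's inequality,
\[
\int_D\frac{r_h}{2h}\,d(Q-P)\le c_0K+C\theta_h^2+Ch(\theta_h+\omega_h).
\]
On $D^c$, \eqref{eq:c1} gives $|r_h|\le C\jx^2|\zeta|^6$, so that $\int_{D^c}\frac{|r_h|}{2h}\,dQ\le Ch^2\jx^2$.

It remains to integrate $-r_h$ against $P$ on $D^c$. There $q_h\le(1+Bh)^2|\zeta|^2$, and hence
\[
-r_h\le(1-4c_0)|\zeta|^2+C_0h^2\jx^2\le(1-3c_0)|\zeta|^2+h^2\omega_h'(x),\qquad
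\omega'_h:=C_0\jx^2\one_{\{C_0h^2\jx^2>c_0\}} .
\]
Let $s=(1-3c_0)/(1-2c_0)<1$. The entropy inequality $\int F\,dP\le\KL(P|Q)+\log\int e^F dQ$ gives
\[
s\int_{D^c}\frac{|\zeta|^2}{2h}\,dP\le K+\tau\log\Big(1+\int_{D^c}e^{s|\zeta|^2/(2\tau h)}dQ\Big)\le K+Ch^2 .
\]
So $-\int_{D^c}\frac{r_h}{2h}\,dP\le(1-2c_0)K+Ch^2+h\omega_h'$. Adding the three bounds proves the lemma, with
$\tilde\omega_h=C(\theta_h^2/h+\theta_h+\omega_h+\omega_h'+h\jx^2)$.
\end{proof}

Define the Gaussian kernel $G_x=\cN(X_hx,\tau hA_h)$, which corresponds to $z_0=0$, and
\[
\cK_n=\int K(P^n_x|G_x)\,\rho^{n-1}(x)\,dx .
\]
We estimate $\cK_n$ rather than the transport cost. The latter contains a thermal contribution of order
$\eps$ per step, which is not negligible at our scaling.

\begin{lemma}[Moments, energy and dissipation]\label{lem:ap}
For $\rho_0\in\cX$,
\[
\max_{n\le N}\Big(M(\rho^n)+\int u_+(\rho^n)+\int p(\rho^n)\Big)+\sum_{n=1}^N\cK_n\le C,
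\qquad \int q_h\,d\gamma^n\le Ch(\tau+\cK_n).
\]
\end{lemma}

\begin{proof}
Write $\mu=\rho^{n-1}$, $\nu=\rho^n$ and $P=P^n$. Up to a constant which does not depend on the kernel,
\[
J_\eps(\gamma^n)=\int\mu(x)\Big[K(P_x|G_x)+\int\Big(\frac{r_h}{2h}+f\Big)dP_x\Big]dx+U(\mu P).
\]
Compare $P$ with $G$ and apply Lemma \ref{lem:r} with $B=0$. With $F(y)=\langle y\rangle^2-f(y)$, we obtain
\[
c_0\cK_n+U(\nu)+M(\nu)\le U(\mu G)+M(\mu G)+ChM(\mu)+\int\mu(x)\int F\,d(P_x-G_x)\,dx .
\]
Since $|F(y)-F(X_hx)|\le C(\jx|z|+|z|^2)$, \eqref{eq:pin} bounds the last term by
$\frac{c_0}2\cK_n+ChM(\mu)$. Directly, $M(\mu G)\le(1+Ch)M(\mu)$. The map $X_h$ is bi-Lipschitz with
Jacobian $1+O(h)$, and $\mu G$ is a Gaussian convolution of $(X_h)_\#\mu$. So Jensen's inequality and Lemma
\ref{lem:u}(ii) give
\[
U(\mu G)\le U\big((X_h)_\#\mu\big)\le U(\mu)+Ch\int\big(\mu+u_+(\mu)\big).
\]
By Lemma \ref{lem:u}(i), there is $C_1$ such that $\mathcal E:=U+M+C_1$ satisfies
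$\mathcal E(\mu)\ge\int u_+(\mu)+\frac12M(\mu)$. We have shown that
\[
\mathcal E(\rho^n)+\tfrac{c_0}2\cK_n\le(1+Ch)\,\mathcal E(\rho^{n-1}).
\]
Iteration and $p\le C(s+u_+)$ give the first claim. The second follows from \eqref{eq:pin} and
$\int|z|^2dG_x=d\tau h$.
\end{proof}

\subsection{Comparison with smooth profiles}

In this subsection and the next two, the hypotheses of Theorem \ref{thm:main} hold. A \emph{profile} is a
function $w$ with $\inf w>0$ and with finite norm in the parabolic H\"older space
$C^{1+\beta/2,2+\beta}([0,T]\times\R^d)$, for some $\beta\in(0,1)$. We set
\[
w^n=w(nh),\qquad E^n=(\partial_tw-\sL_\lambda^*w)(nh),\qquad \psi^n=u'(w^n)+f .
\]
Fix a profile $w$, $\eta\in(0,1)$ and $R\ge1$. Constants $C_w$ may depend on $w$, but not on $\eta$ or $R$.
Terms $o(h)$ may depend on $w,\eta,R$, and are uniform in $n$. Both are uniform over the spatial translates of $w$.

Note that $\Lip(\nabla\psi^n)\le C_w$ and $|\nabla\psi^n|\le C_w\jx$. The linear step associated with $w$ is
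\[
Q^n_x=\cN\big(Y^n(x),\tau hA_h\big),\qquad Y^n=\id-hv^n,\qquad v^n=b_h+A_h\nabla\psi^n .
\]
In the coordinate $z$ its centre is $z_0=-hA_h^{1/2}\nabla\psi^n(x)$.

We measure the excess of a density over $w$ by a homogeneous regularisation of the positive part:
\[
\Phi(s,w)=w\,j(s/w),\qquad j(s)=\int_0^s\min\Big\{1,\frac{(t-1)_+}\eta\Big\}dt\qquad(s\ge0,\ w>0).
\]
The function $\Phi$ is jointly convex, $\partial_1\Phi=j'(s/w)\in[0,1]$ and
$\partial_2\Phi=-\int_0^{s/w}tj''(t)\,dt$. Moreover
\begin{equation}\label{eq:Phi}
0\le\Phi\le(s-w)_+\le\Phi+\eta s,\qquad |\partial_2\Phi|\le2\cdot\one_{\{s>w\}},\qquad
0\le\partial_2^2\Phi\le\frac4{\eta w}.
\end{equation}

\begin{lemma}[The non-linear step against the linear step]\label{lem:key}
For $1\le n\le N$,
\[
\int\chi_R\Phi(\rho^n,w^n)\le\int\chi_R\Phi(\rho^{n-1}Q^n,w^n)+C_wh\eta+\frac{C_w}R(h+\cK_n)+o(h).
\]
\end{lemma}

\begin{proof}
Write $\mu=\rho^{n-1}$ and $\nu=\rho^n$, and drop the index $n$ from $w,\psi,Y,P,Q$. Let
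$\xi=j'(\nu/w)\in[0,1]$. By convexity of $\Phi$ in its first variable,
\begin{equation}\label{eq:conv}
\int\chi_R\big[\Phi(\nu,w)-\Phi(\mu Q,w)\big]\le\int\chi_R\,\xi\,(\nu-\mu Q)
=\int\mu(x)\int\chi_R\,\xi\,d(P_x-Q_x)\,dx .
\end{equation}
In Steps 1--3 we prove that, uniformly for $\mu$-a.e.\ $x\in B_{3R}$,
\begin{equation}\label{eq:ptw}
\int\xi\,d(P_x-Q_x)\le C_wh\eta+o(h).
\end{equation}
Fix such an $x$. Put $\bar y=Y(x)$ and $\zeta=A_h^{-1/2}(y-\bar y)$.

\emph{Step 1: decomposition of the exponent.}
Completing the square in \eqref{eq:gibbs} shows that $P_x$ is proportional to
\[
\exp\Big(-\frac1\tau\Big[\frac{r_h}{2h}+\ell+u'(\nu)-u'(w)\Big]\Big)Q_x,\qquad
\ell(y):=\psi(y)-\psi(\bar y)-\nabla\psi(x)\cdot(y-\bar y).
\]
Here $|\ell|\le C_w(|\zeta|^2+Rh|\zeta|)$. For $a\in[\inf w,\sup w]$ and $s\in[0,1]$ let
$\Lambda(a,s)=u'(a(1+\eta s))-u'(a)$. Since $u''$ is positive and locally Lipschitz, there is
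$c_1=c_1(w)>0$ such that
\[
\partial_s\Lambda\ge c_1\eta,\qquad |\partial_a\Lambda|\le C_w\eta .
\]
We have $u'(\nu)-u'(w)=c_1\eta\,\xi+e+\Gamma$, where
\begin{align*}
e(y)&=\Lambda(w(y),\xi(y))-\Lambda(w(\bar y),\xi(y)),\\
\Gamma(y)&=\big[\Lambda(w(\bar y),\xi(y))-c_1\eta\,\xi(y)\big]+\big[u'(\nu(y))-u'\big(w(y)(1+\eta\xi(y))\big)\big].
\end{align*}
Clearly $|e|\le C_w\eta|\zeta|$. The first bracket in $\Gamma$ is a non-decreasing function of $\xi(y)$. The
second is non-positive where $\xi=0$, zero where $0<\xi<1$, and non-negative where $\xi=1$. Therefore
\begin{equation}\label{eq:como}
\big(\xi(y)-\xi(y')\big)\big(\Gamma(y)-\Gamma(y')\big)\ge0\qquad\text{for a.e. }y,y' .
\end{equation}

\emph{Step 2: removal of $\Gamma$.}
Let $\mathcal R=r_h/2h+\ell+e$, and let $P'$ be the probability measure proportional to
$\exp(-(\mathcal R+c_1\eta\xi)/\tau)\,Q_x$. Its density is bounded by a multiple of $\exp(-c_h/\eps)$, so it
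is well defined and has Gaussian tails. The measure $P_x$ is proportional to $\exp(-\Gamma/\tau)P'$. By
\eqref{eq:como},
\[
\iint\big(\xi(y)-\xi(y')\big)\big(\exp(-\Gamma(y)/\tau)-\exp(-\Gamma(y')/\tau)\big)\,dP'(y)\,dP'(y')\le0,
\]
which says that $\int\xi\,dP_x\le\int\xi\,dP'$.

\emph{Step 3: removal of $\mathcal R$.}
By the Gibbs variational principle, $P'$ minimises $P\mapsto K(P|Q_x)+\int(\mathcal R+c_1\eta\xi)\,dP$.
Comparing with $Q_x$, and writing $K'=K(P'|Q_x)<\infty$, we get
\[
c_1\eta\int\xi\,d(P'-Q_x)\le\int\mathcal R\,d(Q_x-P')-K' .
\]
As $|z_0|\le C_wRh$, Lemma \ref{lem:r} bounds the contribution of $r_h/2h$ by $(1-c_0)K'+o(h)$. By
\eqref{eq:pin}, the contribution of $\ell+e$ is at most
\[
C_w(\eta+Rh)\sqrt{hK'}+C_wh\big(\sqrt{K'}+K'\big)\le c_0K'+C_wh\eta^2+o(h).
\]
The terms in $K'$ cancel. Dividing by $c_1\eta$ and using Step 2 gives \eqref{eq:ptw}.

\emph{Step 4: the cut-off.}
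In \eqref{eq:conv} write $\chi_R(y)=\chi_R(Y(x))+[\chi_R(y)-\chi_R(Y(x))]$. For small $h$ the first term
vanishes unless $x\in B_{3R}$, so its contribution is controlled by \eqref{eq:ptw}. The second term is at most
$C|\zeta|/R$ in modulus. By \eqref{eq:pin} it contributes at most $CR^{-1}\sqrt{hK(P_x|Q_x)}$ for each
$x\in\R^d$. Using \eqref{eq:pin} once more, now for $G_x$, and $|z_0|\le C_wh\jx$, we find
\[
K(P_x|Q_x)=K(P_x|G_x)-\frac{z_0}h\cdot\int z\,dP_x+\frac{|z_0|^2}{2h}\le C_w\big(K(P_x|G_x)+h\jx^2\big).
\]
Integrating against $\mu$ and using Lemma \ref{lem:ap} bounds this contribution by $C_wR^{-1}(h+\cK_n)$.
\end{proof}

\begin{lemma}[Consistency of the linear step]\label{lem:cons}
Let $\hat w^{n-1}=w^{n-1}+h\one_{B_{2R}}E^{n-1}$. Then
\[
\|\hat w^{n-1}Q^n-w^n\|_{L^1(B_{2R})}=o(h).
\]
\end{lemma}

\begin{proof}
To obtain the stated uniformity, let $n$ and the translate of $w$ depend on $k$ in an arbitrary way. Along a
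further subsequence of any subsequence, $w^{n-1}$ and $w^n$ converge in $C^2_\loc$ to the same $w_*$, while
$\partial_tw((n-1)h)$ and $(w^n-w^{n-1})/h$ converge locally uniformly to the same $\dot w_*$. By
\eqref{eq:cons}, $v^n\to v_*:=V+A\nabla u'(w_*)$ locally uniformly and $\dv v^n\to\dv v_*$ in $L^1_\loc$.

Write $Y=Y^n$ and $g=\cN(0,\tau hA_h)$. The maps $Y$ are bi-Lipschitz, have Jacobian $1+O(h)$, and tend to
the identity locally uniformly. Consequently, if $F_k\to F$ in $L^1_\loc$ and $|F_k|\le C\jx^2$, then
$F_k\circ Y^{-1}$, $Y_\#F_k$ and $g*F_k$ also tend to $F$ in $L^1_\loc$. This follows by approximating $F$
locally by continuous functions. Now
\[
\frac{\hat w^{n-1}Q^n-w^n}h=g*\frac{Y_\#w^{n-1}-w^{n-1}}h+\frac{g*w^{n-1}-w^{n-1}}h
+g*Y_\#(\one_{B_{2R}}E^{n-1})-\frac{w^n-w^{n-1}}h .
\]
Since $\det DY=1-h\dv v^n+O(h^2)$ a.e., we have
\[
(Y_\#w^{n-1}-w^{n-1})\circ Y=\frac{w^{n-1}}{\det DY}-w^{n-1}\circ Y=h\dv(w^{n-1}v^n)+O(h^2\jx^2).
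\]
So the first term tends in $L^1_\loc$ to $\dv(w_*v_*)=\dv(Vw_*)+\Delta_Ap(w_*)$. By Taylor's formula and
$\tau/2\to\lambda$, the second tends to $\lambda\Delta_Aw_*$. On $B_{2R}$ the third tends to
$\dot w_*-\sL^*_\lambda w_*$, and the fourth to $-\dot w_*$. These limits sum to zero.
\end{proof}

\begin{prop}[Discrete comparison inequality]\label{prop:comp}
For $1\le n\le N$,
\begin{align*}
\int\chi_R\Phi(\rho^n,w^n)\le{}&\int\chi_R\Phi(\rho^{n-1},w^{n-1})
+h\int\chi_R\,\partial_2\Phi(\rho^{n-1},w^{n-1})\,E^{n-1}\\
&+C_wh\eta+\frac{C_w}R(h+\cK_n)+o(h).
\end{align*}
\end{prop}

\begin{proof}
Write $\mu=\rho^{n-1}$, $\hat w=\hat w^{n-1}$ and $Q=Q^n$. Since $E^{n-1}$ is bounded on $B_{2R}$, we have
$\hat w\ge\frac12\inf w$ for small $h$. By Lemma \ref{lem:cons} and $|\partial_2\Phi|\le2$, we may replace
$w^n$ by $\hat wQ$ on the right-hand side of Lemma \ref{lem:key}, at the cost of $o(h)$. Jensen's inequality
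for $j$, with respect to the probability measure $\hat w(x)Q(x,y)\,dx/\hat wQ(y)$, gives the data processing
inequality $\Phi(\mu Q,\hat wQ)\le\Phi(\mu,\hat w)Q$. Moreover $|Q\chi_R-\chi_R|\le C_wh\jx/R$ by Taylor's
formula, and $0\le\Phi(\mu,\hat w)\le\mu$. Hence
\[
\int\chi_R\Phi(\mu Q,\hat wQ)\le\int(Q\chi_R)\,\Phi(\mu,\hat w)\le\int\chi_R\Phi(\mu,\hat w)+\frac{C_wh}R .
\]
Finally expand $\Phi(\mu,\hat w)$ around $w^{n-1}$. By \eqref{eq:Phi}, the remainder is $O(h^2)$ on $B_{2R}$
for fixed $w,\eta,R$.
\end{proof}

\subsection{The limiting procedure}

In this subsection $\rho_0\in\cX\cap C_c^\infty(\R^d)$. Cutting off and mollifying the Lipschitz field $V$,
we obtain $V^\delta\in C_c^\infty$, $0<\delta<1$, and a constant $L$ such that
\[
\Lip(V^\delta)\le L,\qquad |\dv V^\delta|\le L,\qquad |V^\delta|\le L\jx,
\]
and such that $V^\delta\to V$ locally uniformly and $\dv V^\delta\to\dv V$ in $L^1_\loc$ as $\delta\to0$.

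\begin{lemma}[Viscous solutions]\label{lem:visc}
There is a profile $w=w^\delta$ which solves
\begin{equation}\label{eq:visc}
\partial_tw=\dv(V^\delta w)+\Delta_Ap_\lambda(w)+\delta\Delta w,\qquad w(0)=\rho_0+\delta .
\end{equation}
It satisfies $w\le\bar w:=(\|\rho_0\|_\infty+1)e^{LT}$, and $W^\delta:=(w-\delta e^{Lt})_+$ satisfies
$\int W^\delta(t)\le\int\rho_0$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Chapter V, Theorem 8.1]{LSU}. If the matrix $\mathbf a\in C_b^2(\R)$ is
symmetric and uniformly positive definite, $V^\delta\in C_c^\infty$, and the initial datum has finite
$C^{2+\beta}(\R^d)$ norm, then $\partial_tw=\dv(\mathbf a(w)\nabla w+V^\delta w)$ has a solution with finite
$C^{1+\beta/2,2+\beta}([0,T]\times\R^d)$ norm. We take $\mathbf a=p_\lambda'A+\delta I$, after extending
$p'_\lambda$ from $[\delta e^{-LT},\bar w]$ to a non-negative function in $C^2_b(\R)$. Since
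$|\dv V^\delta|\le L$, the maximum principle keeps $w$ in this interval. So $w$ is a profile and solves
\eqref{eq:visc}.

The function $w-\delta e^{Lt}$ is a subsolution of the linear equation
$\partial_tW=\dv(\mathbf a(w)\nabla W+V^\delta W)$, and hence its positive part $W^\delta$ is a weak
subsolution. Test with $\phi_i=e^{-\jx/i}$. As $\mathbf a(w)$ is bounded and Lipschitz in $x$, this gives
$\frac d{dt}\int W^\delta\phi_i\le C(\delta)\,i^{-1}\int W^\delta\phi_i$. Apply Gronwall's lemma and let
$i\to\infty$.
\end{proof}

For $\sigma\in(0,1)$, let $\kappa_\sigma$ be the probability density on $\R^d$ proportional to
$\langle a/\sigma\rangle^{-d-1}$. It satisfies
\begin{equation}\label{eq:kappa}
(\sigma+|a|)\,|\nabla\kappa_\sigma|+\sigma^2|\Delta\kappa_\sigma|\le C\kappa_\sigma .
\end{equation}
We denote by $\alpha=\alpha(\delta,\sigma)\ge0$ any quantity which does not depend on $k,n,t,\eta,R$ and
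satisfies $\lim_{\sigma\to0}\limsup_{\delta\to0}\alpha=0$.

\begin{lemma}[Doubling of variables]\label{lem:dbl}
We have
\[
\limsup_{k\to\infty}\ \sup_{t\le T}\int\kappa_\sigma(a)\,\|\rho_k(t)-W^\delta(t,\cdot-a)\|_{L^1}\,da\le\alpha(\delta,\sigma).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a one-sided estimate.}
We apply Proposition \ref{prop:comp} to $w_a(t,x)=w^\delta(t,x-a)$, whose residual is
\[
E_a=\big(V^\delta(x-a)-V(x)\big)\cdot\nabla w_a+\delta\Delta w_a+\Theta(x,a)\,w_a,\qquad
\Theta(x,a):=\dv V^\delta(x-a)-\dv V(x).
\]
Fix $n$ and $x$, and let $F(a)=\Phi(\rho^n(x),w_a^n(x))$. This function has a bounded Lipschitz gradient and
$0\le F\le\rho^n(x)$. We have $\nabla_aF=-\partial_2\Phi\,\nabla w^n_a$ and, by convexity,
$\Delta_aF\ge\partial_2\Phi\,\Delta w^n_a$ a.e. With \eqref{eq:Phi} this gives
\[
\partial_2\Phi\,E^n_a\le\big(V(x)-V^\delta(x-a)\big)\cdot\nabla_aF+\delta\Delta_aF+2\min\{\rho^n,\bar w\}\,|\Theta| .
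\]
Multiply by $\kappa_\sigma$ and integrate by parts in $a$. The decay of $\kappa_\sigma$ leaves no boundary
terms. By \eqref{eq:kappa} and $|V(x)-V^\delta(x-a)|\le|V-V^\delta|(x)+L|a|$,
\[
\int\kappa_\sigma\,\partial_2\Phi\,E_a^n\,da\le C\int\kappa_\sigma F\,da
+C\rho^n\Big(\frac{|V-V^\delta|}\sigma+\frac\delta{\sigma^2}\Big)
+2\min\{\rho^n,\bar w\}\int\kappa_\sigma|\Theta|\,da ,
\]
where $C$ depends only on $d$ and $L$.

The integral in $x$ of the last two terms is at most $\alpha$. Indeed, by the moment bound,
$\int\rho^n|V-V^\delta|\to0$ as $\delta\to0$, uniformly in $k$ and $n$. For any $R'\ge1$, the integral of the
last term is at most
\[
2\bar w\int\kappa_\sigma(a)\,\|\Theta(\cdot,a)\|_{L^1(B_{R'})}\,da+C/R'^2,
\]
and here the first term vanishes when $\delta\to0$ and then $\sigma\to0$.

Thus $D_n=\iint\kappa_\sigma(a)\,\chi_R\,\Phi(\rho^n,w_a^n)\,dx\,da$ satisfies
\[
D_n\le(1+Ch)D_{n-1}+h\alpha+C_wh\eta+\frac{C_w}R(h+\cK_n)+o(h),
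\]
while $D_0\le\int\kappa_\sigma(a)\|\rho_0-\rho_0(\cdot-a)\|_{L^1}da\le\alpha$. By Lemma \ref{lem:ap},
$\max_nD_n\le\alpha+C_w(\eta+1/R)+o(1)$. By \eqref{eq:Phi},
$(\rho^n-w^n_a)_+\le\chi_R\Phi+(\eta+1-\chi_R)\rho^n$. We let $k\to\infty$, and then $\eta\to0$ and
$R\to\infty$, keeping $\delta$ and $\sigma$ fixed. This yields
\begin{equation}\label{eq:oneside}
\limsup_{k\to\infty}\ \max_{n\le N}\iint\kappa_\sigma(a)\,(\rho^n-w_a^n)_+\,dx\,da\le\alpha .
\end{equation}

\emph{Step 2: conservation of mass.}
Let $W_a=W^\delta(t,\cdot-a)$ and $n=\lceil t/h\rceil$. Since $\partial_tw^\delta$ is bounded,
$w_a^n\le W_a+2\delta e^{LT}$ for large $k$. Hence
\[
(\rho^n-W_a)_+\le(\rho^n-w_a^n)_++\min\{\rho^n,2\delta e^{LT}\},
\]
and the last term has integral at most $\alpha$ by the moment bound. Finally $\int W_a\le\int\rho_0=\int\rho^n$,
so $\|\rho^n-W_a\|_{L^1}\le2\int(\rho^n-W_a)_+$. The claim follows from \eqref{eq:oneside}.
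\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: smooth data.}
Let $\rho_0\in\cX\cap C_c^\infty$. By Lemma \ref{lem:dbl} and the triangle inequality,
\[
\limsup_{k,l\to\infty}\ \sup_{t\le T}\|\rho_k(t)-\rho_l(t)\|_{L^1}\le2\alpha(\delta,\sigma),
\]
and the right-hand side can be made arbitrarily small. So $\rho_k(t)\to\rho(t)$ in $L^1$, uniformly in $t$, and
\begin{equation}\label{eq:lim}
\sup_{t\le T}\int\kappa_\sigma(a)\,\|\rho(t)-W^\delta(t,\cdot-a)\|_{L^1}\,da\le\alpha .
\end{equation}
In particular $\rho$ is a uniform limit of curves $\kappa_\sigma*W^\delta$, which are continuous in
$L^1_\loc$. As $M(\rho(t))\le C$, it follows that $\rho\in C([0,T];L^1)$.

The set $\rho([0,T])$ is therefore compact in $L^1$, so translations act equicontinuously on it. Since
\[
\|\rho(t)-W^\delta(t)\|_{L^1}\le\|\rho(t)-\rho(t,\cdot+a)\|_{L^1}+\|\rho(t)-W^\delta(t,\cdot-a)\|_{L^1},
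\]
\eqref{eq:lim} gives $\sup_t\|\rho(t)-W^\delta(t)\|_{L^1}\to0$ as $\delta\to0$. This shows that $\rho$ depends
only on $\rho_0,A,V,p_\lambda$. It also shows that $w^\delta\to\rho$ in $L^1_\loc$. As $w^\delta\le\bar w$, we
get $\rho\le\bar w$, and passing to the limit in \eqref{eq:visc} gives \eqref{eq:weak}.

\emph{Step 2: general data.}
The set $\cX\cap C_c^\infty$ is dense in $\cX$ for the $L^1$ norm. By Proposition \ref{prop:wp}(iii), the
uniform convergence, the continuity in time and the independence of the scheme extend to all $\rho_0\in\cX$,
and the contraction inequality passes to the limit. Lemma \ref{lem:ap} and Fatou's lemma give
$\sup_t\int p(\rho(t))<\infty$.

It remains to prove \eqref{eq:weak}. If $\rho_0$ is bounded, approximate it by uniformly bounded smooth data.
By Step 1 the corresponding solutions are uniformly bounded, so \eqref{eq:weak} passes to the limit. In
general, the solutions with data $\min\{\rho_0,i\}$ increase to $\rho$ as $i\to\infty$, by the contraction
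inequality. Since $p$ is continuous and increasing, \eqref{eq:weak} follows by dominated convergence.
\end{proof}

\subsection{The case of an invertible diffusion matrix}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
\emph{Step 1: Assumption \ref{ass:c}.}
Letting $\sigma\to0$ in \eqref{eq:H} gives $c_h(x,\cT_hx)\le Ch^2\jx^2$. The second line of \eqref{eq:H} then
gives $|\cT_hx-x|\le Ch\jx$. Take $A_h=A$ and
\[
b_h=\chi_{1/h}\,b+(1-\chi_{1/h})\,\frac{\id-\cT_h}h .
\]
These fields are uniformly Lipschitz and equal $b$ on $B_{1/h}$. So \eqref{eq:cons} holds, and
$|b_h-b|\le Ch\jx^2$. With $v=y-X_hx$, the first condition in \eqref{eq:H} yields
\begin{equation}\label{eq:grad}
|\nabla_yc_h-2A^{-1}v|\le C\big(h|v|+h^2\jx^2+h^2|v|^2\big).
\end{equation}
Let $\bar c_h(x)=c_h(x,X_hx)$. Integrating from $X_hx$ to $y$ gives
\begin{equation}\label{eq:int}
|c_h-\bar c_h-q_h|\le C\big(h|v|^2+h^2\jx^2|v|+h^2|v|^3\big).
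\end{equation}
We have $h^2\jx^2|v|\le\min\{h|v|^2+h^3\jx^4,\ h^2\jx^2(1+|v|^2)\}$. Hence $c_h-\bar c_h$ satisfies
\eqref{eq:c1} with $\theta_h=Ch$ and $\omega_h=C\min\{h\jx^4,\jx^2\}$.

Next, $0\le\bar c_h\le Ch^2\jx^2$. For $|x|\ge2/h$ this holds because $X_hx=\cT_hx$. For $|x|\le2/h$ it
follows from \eqref{eq:int} at $y=\cT_hx$, where $|v|\le Ch\jx\le C$. The second line of \eqref{eq:H} now gives
\eqref{eq:c2} for $c_h-\bar c_h$.

\emph{Step 2: a gradient bound.}
By Lemma \ref{lem:ap}, $\int|v|^2d\gamma^n\le Ch$. With $\pi^n=p(\rho^n)+\tau\rho^n$, \eqref{eq:EL} and
\eqref{eq:grad} give
\begin{equation}\label{eq:EL2}
\frac1h\int\Xi(y)\cdot A^{-1}v\,d\gamma^n+\int\rho^n\,\Xi\cdot\nabla f=\int\pi^n\dv\Xi+O(\sqrt h)\|\Xi\|_\infty .
\end{equation}
To estimate the first term we reverse time. Let $\hat P_y$ be the conditional law of $z=A^{-1/2}v$ given $y$
under $\gamma^n$, and let $\hat\cK_n=\int K\big(\hat P_y\,|\,\cN(0,\tau hI)\big)\rho^n(y)\,dy$. Writing both
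$\cK_n$ and $\hat\cK_n$ in terms of the joint density of $(X_hx,y)$, we find
\[
\hat\cK_n=\cK_n+\tau\Big(H\big((X_h)_\#\rho^{n-1}\big)-H(\rho^n)\Big)\le\cK_n+\tau\big(H(\rho^{n-1})-H(\rho^n)\big)+Ch .
\]
So $\sum_n\hat\cK_n\le C$ by Lemmas \ref{lem:ap} and \ref{lem:u}. By \eqref{eq:pin}, the first term of
\eqref{eq:EL2} is at most $C\|\Xi\|_\infty(\hat\cK_n/h)^{1/2}$ in modulus. The total variation of $\pi^n$ is
thus at most $C(1+\hat\cK_n/h)^{1/2}$. As $p(\rho^n)$ is a $1$-Lipschitz function of $\pi^n$, we conclude that
\begin{equation}\label{eq:BVb}
\int_0^T\|p(\rho_k(t))\|_{BV(\R^d)}^2\,dt\le C .
\end{equation}

\emph{Step 3: the approximate equation.}
For $\varphi\in C_c^\infty(\R^d)$ write
\[
\varphi(y)-\varphi(x)=\nabla\varphi(y)\cdot v+\Upsilon(x,y)+\big[\varphi(X_hx)-\varphi(x)\big].
\]
The bracket equals $-hb\cdot\nabla\varphi(x)+O(h^2)$. By Taylor's formula, $|\Upsilon|\le C|v|^2$ and
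$\int\Upsilon\,dG_x=-\frac{\tau h}2\Delta_A\varphi(x)+O(h^{3/2})$. By \eqref{eq:pin}, replacing $G$ by $P^n$
here produces a total error of at most $Ch\sum_n(\sqrt{\cK_n}+\cK_n)=O(\sqrt h)$. The first term is given by
\eqref{eq:EL2} with $\Xi=A\nabla\varphi$. The net coefficient of the linear diffusion is
$\tau-\tau/2\to\lambda$. Summing over $n$, we get, uniformly in $t$,
\begin{equation}\label{eq:approx}
\int\varphi\,(\rho_k(t)-\rho_0)=\int_0^t\!\!\int\big(p_\lambda(\rho_k)\Delta_A\varphi-\rho_kV\cdot\nabla\varphi\big)+o(1).
\end{equation}

\emph{Step 4: compactness.}
The inner integral in \eqref{eq:approx} is bounded, and the $\rho_k(t)$ are tight and equi-integrable by Lemma
\ref{lem:ap}. By the Arzel\`a--Ascoli argument, along a subsequence $\rho_k(t)\rightharpoonup\rho(t)$ weakly in
$L^1$ for every $t$.

Fix $t$. Since $p$ is strictly increasing, any subsequence along which $\|p(\rho_k(t))\|_{BV}$ is bounded is
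strongly precompact in $L^1$, and hence converges strongly to $\rho(t)$. Thus, for every $B$ and $t$,
\[
\|\rho_k(t)-\rho(t)\|_{L^1}\,\one_{\{\|p(\rho_k(t))\|_{BV}\le B\}}\to0 .
\]
By \eqref{eq:BVb}, the indicator vanishes on a set of times of measure at most $C/B^2$. So $\rho_k\to\rho$ in
$L^1((0,T)\times\R^d)$. By \eqref{eq:BVb} and the Sobolev inequality, $p(\rho_k)$ is locally equi-integrable,
so it tends to $p(\rho)$ in $L^1_\loc([0,T]\times\R^d)$. Fatou's lemma gives $p(\rho)\in L^1$, and
\eqref{eq:weak} follows from \eqref{eq:approx}.
\end{proof}

\appendix
\section{Auxiliary Results}

\begin{lemma}\label{lem:u}
Let Assumption \ref{ass:F} hold.
\begin{enumerate}
\item[(i)] For every $\delta>0$, $\int u_-(\mu)\le\delta M(\mu)+C(\delta)$, and $U$ is narrowly lower
semi-continuous on sets where $M$ is bounded. The same holds for $H$ in any dimension, and $H$ is finite on $\cX$.
\item[(ii)] For $|t|\le1$ and $s\ge0$, $|e^{-t}u(e^ts)-u(s)|\le C|t|\,(s+u_+(s))$.
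\end{enumerate}
\end{lemma}

\begin{proof}
The function $\bar u(s)=u(s)/s$ satisfies $0\le s\bar u'=p/s\le C(1+\bar u_+)$. Gronwall's lemma for
$t\mapsto\bar u(e^ts)$ gives (ii).

The same inequality gives $\bar u(s)\ge-C(1+|\log s|)$ for $s\le1$. So $u_-(s)\le Cs^\vartheta$ for a fixed
$\vartheta\in(\frac d{d+2},1)$. By Young's inequality,
$u_-(s)\le\delta\jx^2s+C(\delta)\jx^{-2\vartheta/(1-\vartheta)}$, and the last term is integrable. This proves
the bound in (i). It also shows that, up to a constant, $U+\delta M$ is the integral of a non-negative, convex,
superlinear integrand, and so is lower semi-continuous. Letting $\delta\to0$ gives the claim for $U$. The function $s\log s$
satisfies Assumption \ref{ass:F}, so the same applies to $H$. Finally $(s\log s)_+\le C(s+u_+(s))$.
\end{proof}

\begin{lemma}[Bolley and Villani {\cite[Theorem 2.1]{BV}}]\label{lem:BV}
For probability measures $P,Q$, a measurable $\phi\ge0$, and $\KL=\KL(P|Q)$,
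\begin{align*}
\int\phi\,d|P-Q|&\le\sqrt2\,\Big(1+\log\int e^{\phi^2}dQ\Big)^{1/2}\sqrt{\KL},\\
\int\phi\,d|P-Q|&\le\Big(\frac32+\log\int e^{2\phi}dQ\Big)\Big(\sqrt{\KL}+\frac12\KL\Big).
\end{align*}
\end{lemma}

\section{Verification for the Examples}

\subsection{The admissible costs}\label{app:ex}

Both \eqref{eq:c1} and \eqref{eq:c2} hold as soon as $|c_h-q_h|\le C(hq_h+h^3\jx^2)$.

\begin{proof}[Proof of Proposition \ref{prop:univ}]
We have $c_h=q_h$ with $A_h=A+hI$ and $b_h=b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kr}]
The cost \eqref{eq:k1} equals $q_h$ for
\[
A_h=\begin{pmatrix}\frac{h^2}3I&\frac h2I\\[2pt]\frac h2I&I\end{pmatrix},\qquad
b_h(x,v)=\Big(-v+\frac h2\nabla g(x),\ \nabla g(x)\Big).
\]
Since $\dv b_h=\frac h2\Delta g=O(h)$, \eqref{eq:cons} holds.

Now let $c_h$ be the cost \eqref{eq:k2}. Put $\mathbf x=(x,v)$ and $\|\phi\|^2=h\int_0^h|\phi|^2$. Write an
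admissible curve as $\xi(t)=x+tv-\frac{t^2}2\nabla g(x)+\zeta(t)$. Then $(\zeta,\dot\zeta)$ goes from $0$ to
$(x',v')-X_h\mathbf x$. The minimum of $\|\ddot\zeta\|^2$ under this constraint is attained by a cubic, and it
equals $q_h$. Since $|\zeta(t)|\le h\|\ddot\zeta\|$,
\[
\big\|\big(\ddot\xi+\nabla g(\xi)\big)-\ddot\zeta\big\|=\|\nabla g(\xi)-\nabla g(x)\|
\le Ch^2\big(\|\ddot\zeta\|+\langle\mathbf x\rangle\big).
\]
Taking infima gives $|\sqrt{c_h}-\sqrt{q_h}|\le Ch^2(\sqrt{q_h}+\langle\mathbf x\rangle)$, and hence
$|c_h-q_h|\le C(hq_h+h^3\langle\mathbf x\rangle^2)$. Finally, the end points of a curve can be adjusted by
adding a cubic. So $\sqrt{c_h}$ is Lipschitz for fixed $h$, and $c_h$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ko}]
The quantity $c_h/h$ is the least energy $\int_0^h|\phi|^2$ of a control $\phi$ which steers
$\dot{\mathbf x}=\mathsf N\mathbf x+A\phi$ from $x$ to $y$ in time $h$. This system is controllable, so the
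Gramian formula gives $c_h=q_h$ with
\[
X_h=e^{h\mathsf N},\qquad A_h=\frac1h\int_0^he^{s\mathsf N}Ae^{s\mathsf N^T}ds>0 .
\]
Clearly $A_h\to A$, and the linear maps $b_h=(I-e^{h\mathsf N})/h$ tend to $-\mathsf N$.
\end{proof}

\subsection{The counterexample}\label{app:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
We have $c_h=q_h$ with $A_h=\operatorname{diag}(h^2,1)$ and $b_h=(h\sin(x_1/h),0)$. These fields are
$1$-Lipschitz and tend to zero uniformly, but $\dv b_h=\cos(x_1/h)$. Condition \eqref{eq:H} holds with
$B_h=\operatorname{diag}(h^2,0)$ and $\cT_h=\id$, because
\[
A_h\nabla_yc_h=2(y-x+hb_h(x)),\qquad |b_h|\le\min\{h,|x|\},\qquad
c_h(x,x+\sigma z)\le2h^2+2\sigma^2h^{-2}|z|^2 .
\]
The estimates of Section \ref{sec:apriori} apply, and $\tau=O(h)$. So $\rho_k$ is bounded in
$L^\infty(0,T;L^2)$, its second moments are bounded, and $\sum_n\int q_h\,d\gamma^n=O(h)$.

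Let $\varphi\in C_c^\infty(\R^2)$, and let $\phi_h$ be either $\varphi$ or $\varphi\cos(x_1/h)$. In the
variables $(x_1/h,x_2)$, the first and second derivatives of $\phi_h$ are bounded uniformly in $h$, and $X_h$
moves points by at most $h$. Hence
\[
\phi_h(y)-\phi_h(x)=\nabla\phi_h(y)\cdot(y-X_hx)-h\,b_h\cdot\nabla\phi_h(x)+O(q_h+h^2).
\]
Integrate against $\gamma^n$, use \eqref{eq:EL} with $\Xi=A_h\nabla\phi_h$ and $p(s)=s^2$, and sum over $n$.
Uniformly in $t$,
\begin{equation}\label{eq:ce}
\int\phi_h\,(\rho_k(t)-\rho_0)=\int_0^t\!\!\int\big(\rho_k^2\,\Delta_{A_h}\phi_h-\rho_k\,b_h\cdot\nabla\phi_h\big)+O(h).
\end{equation}

Suppose that a subsequence converges in distributions to a weak solution $\rho$ of \eqref{eq:pde}, that is, of
$\partial_t\rho=\partial_2^2(\rho^2)$. The convergence is then weak in $L^2$, and $\int\rho(t)=\int\rho_0>0$
for a.e.\ $t$. Along a further subsequence, $\rho_k^2$ converges vaguely to $\rho^2+\mathfrak m$, where
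$\mathfrak m$ is a finite non-negative measure on $(0,T)\times\R^2$. The choice $\phi_h=\varphi$ in
\eqref{eq:ce} gives $\partial_2^2\mathfrak m=0$. A finite measure which is affine in $x_2$ vanishes. With the
bound in $L^\infty(0,T;L^2)$, this shows that $\rho_k\to\rho$ strongly in $L^2((0,T)\times B_R)$ for every $R$.
Along a further subsequence, $\rho_k(t)\to\rho(t)$ in $L^2_\loc$ for a.e.\ $t$.

Now take $\phi_h=\varphi\cos(x_1/h)$, for which
\[
\Delta_{A_h}\phi_h=(\partial_2^2\varphi-\varphi)\cos(x_1/h)+O(h),\qquad
-b_h\cdot\nabla\phi_h=\varphi\sin^2(x_1/h)+O(h).
\]
By the strong convergence and the Riemann--Lebesgue lemma, \eqref{eq:ce} becomes
$0=\frac12\int_0^t\!\int\varphi\rho$ in the limit, for a.e.\ $t$ and every $\varphi$. This contradicts
$\int\rho(t)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} D. Adams, M. H. Duong and G. dos Reis. Entropic regularisation of non-gradient systems.
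\emph{SIAM J. Math. Anal.} 54 (2022), 4495--4535. Statements are numbered as in arXiv:2104.04372.

\bibitem{ADR2} D. Adams, M. H. Duong and G. dos Reis. Operator-splitting schemes for degenerate, non-local,
conservative-dissipative systems. arXiv:2105.11146.

\bibitem{BC} A. Baradat and S. Cherf. A convergence rate for the entropic JKO scheme. arXiv:2604.08283.

\bibitem{BHS} A. Baradat, A. Hraivoronska and F. Santambrogio. Using Sinkhorn in the JKO scheme adds linear
diffusion. arXiv:2502.12666.

\bibitem{Ben} Ph. B\'enilan. \emph{\'Equations d'\'evolution dans un espace de Banach quelconque et
applications}. Th\`ese d'\'Etat, Orsay, 1972.

\bibitem{BV} F. Bolley and C. Villani. Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to
transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 14 (2005), 331--352.

\bibitem{BCDQ} G. Brigati, G. Carlier, J. Dolbeault and F. Quattrocchi. Nonlinear kinetic Fokker--Planck
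equations as gradient flows of the free energy. arXiv:2606.16315.

\bibitem{CDPS} G. Carlier, V. Duval, G. Peyr\'e and B. Schmitzer. Convergence of entropic schemes for optimal
transport and gradient flows. \emph{SIAM J. Math. Anal.} 49 (2017), 1385--1418.

\bibitem{DPZ} M. H. Duong, M. A. Peletier and J. Zimmer. Conservative-dissipative approximation schemes for a
generalized Kramers equation. \emph{Math. Methods Appl. Sci.} 37 (2014), 2517--2540.

\bibitem{DT} M. H. Duong and H. M. Tran. On the fundamental solution and a variational formulation of a
degenerate diffusion of Kolmogorov type. arXiv:1703.07622.

\bibitem{Hua} C. Huang. A variational principle for the Kramers equation with unbounded external forces.
\emph{J. Math. Anal. Appl.} 250 (2000), 333--367.

\bibitem{JKT} M. Jacobs, I. Kim and J. Tong. The $L^1$-contraction principle in optimal transport.
arXiv:2006.09557.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto. The variational formulation of the Fokker--Planck
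equation. \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\bibitem{Kru} S. N. Kruzhkov. First order quasilinear equations in several independent variables.
\emph{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{Kuz} N. N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a
first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear
Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{LS} F. L\'eger and M. Sylvestre. A synthetic approach to comparison principles for variational
problems, with applications to optimal transport. arXiv:2506.18884.

\bibitem{Leo} C. L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal
transport. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1533--1574.

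\bibitem{Pey} G. Peyr\'e. Entropic approximation of Wasserstein gradient flows. \emph{SIAM J. Imaging Sci.} 8
(2015), 2323--2351.

\end{thebibliography}
\end{document}
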